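\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\tr}{^{\mathsf T}}

\title{Forcing $k$-blocks: the exact average degree,\\ and a smaller minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A set of more than $k$ vertices of a graph lies in a \emph{$(k+1)$-block} if it takes more than $k$ other vertices to separate any two of them. Carmesin, Diestel, Hamann and Hundertmark showed that average degree $3k$, or minimum degree $2k$, forces a $(k+1)$-block, and asked for the optimal bounds.

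We solve the average degree problem. For all $n\ge k\ge2$, the largest number of edges in an $n$-vertex graph without a $(k+1)$-block is exactly $\lfloor(k-\frac12)n-\frac12k^2\rfloor$, so the optimal average degree is $2k-1$. The proof uses generic stresses, and also gives the optimal average degree for blocks of any prescribed size.

By a separate argument we lower the minimum degree bound from $2k$ to $\sqrt3\,k-1$.
\end{abstract}

\section{Introduction}

Let $k$ be a positive integer. Call a set of more than $k$ vertices of a graph $G$ \emph{inseparable} if no two of its elements are separated in $G$ by $k$ or fewer other vertices. The maximal inseparable sets are the \emph{$(k+1)$-blocks} of~$G$. Every $(k+1)$-connected subgraph lies in such a block, but a block may also owe its connectivity to paths that run outside it.

These sets go back to Mader~\cite{mader78}, and they play the role of the highly connected pieces in the canonical tree-decompositions of~\cite{CDHS}. Carmesin, Diestel, Hamann and Hundertmark~\cite{CDHH} asked how dense a graph without a $(k+1)$-block can be. They proved that each of the conditions
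\[
d(G)\ge3k\qquad\text{and}\qquad\delta(G)\ge2k
\]
on the average and the minimum degree forces a $(k+1)$-block, attributing the second in essence to Mader. Their examples show that the average degree bound cannot be lowered below $2k-1$, nor the minimum degree bound below $\lfloor\frac32k\rfloor$. They left the optimal values as open problems \cite[Problems 2 and~3]{CDHH}.

As far as we know, neither bound has been improved since. The minimum degree bound $2k$ also follows from Henzinger's work on maximum adjacency orderings~\cite{henzinger}, and Wei\ss auer~\cite{weissauer} extended it from degrees to fans. For the stronger conclusion that $G$ has a $(k+1)$-connected subgraph, which Mader first derived from $d(G)\ge4k$~\cite{mader72}, the best average degree bound known to us is Krone's $3.109k-1$~\cite{krone}. The conjectured value there is $3k-1$.

Our main result closes the gap for the average degree. We show that for $n\ge k\ge2$ the largest number of edges in an $n$-vertex graph without a $(k+1)$-block is
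\[
\Big\lfloor\Big(k-\frac12\Big)n-\frac{k^2}2\Big\rfloor .
\]
Hence $d(G)\ge2k-1$ forces a $(k+1)$-block, and no smaller bound does. More precisely, such a graph has an inseparable set of $\lfloor d(G)\rfloor+2-k$ vertices that consists of one vertex and some of its neighbours; this size is best possible too. In particular the set is connected, which answers the average degree half of \cite[Problem~1]{CDHH}.

For the minimum degree we prove that $\delta(G)\ge\sqrt3\,k-1$ suffices. This narrows the remaining gap but does not close it.

Both proofs start, as those in~\cite{CDHH} do, from a leaf of a lean tree-decomposition. For the minimum degree, the new step is a careful choice of that leaf. For the average degree, we replace edge counting at the leaf by linear algebra: a graph with too many edges carries a non-zero stress in the sense of bipartite rigidity~\cite{KNN}, and we show that some column of this stress is supported on an inseparable set.

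Section~\ref{sec:basics} collects what we need about lean tree-decompositions, and Section~\ref{sec:examples} describes the extremal graphs. The minimum degree bound is proved in Section~\ref{sec:min}. Section~\ref{sec:av}, which does not depend on Section~\ref{sec:min}, contains the proof of the main result, Theorem~\ref{thm:main}.

\section{Terminology and background}\label{sec:basics}

Our graphs are finite, simple and non-empty, and our notation follows~\cite{diestel}. The integer $k\ge1$ is fixed throughout. For a vertex $v$ of $G=(V,E)$ we write $N[v]$ for the set consisting of $v$ and its neighbours. Note that a set which is inseparable in a subgraph of $G$ is inseparable in~$G$.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\sm B$ and $B\sm A$; its \emph{order} is $|A\cap B|$. In a \emph{tree-decomposition} $(T,(V_t)_{t\in T})$ of $G$, every vertex and every edge of $G$ lies in some \emph{part} $V_t$, and the nodes whose parts contain a given vertex form a subtree of~$T$. The \emph{adhesion set} of an edge $tt'$ of $T$ is $V_t\cap V_{t'}$. The decomposition is \emph{$k$-lean} if
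\begin{enumerate}[(L1)]
\item no part contains another, and all adhesion sets have size at most $k$;
\item whenever $t_1,t_2$ are nodes, possibly equal, and $Z_1\sub V_{t_1}$ and $Z_2\sub V_{t_2}$ have the same size $j\le k+1$, either $G$ has $j$ disjoint $Z_1$--$Z_2$ paths or some edge on the $t_1$--$t_2$ path in $T$ has an adhesion set of size less than~$j$.
\end{enumerate}
We use the following variant of a theorem of Thomas~\cite{thomas}. It is stated as Theorem~2.3 in~\cite{CDHH} and rests on the proof of Bellenbaum and Diestel~\cite{BD}.

\begin{thm}\label{thm:lean}
Every graph has a $k$-lean tree-decomposition.
\end{thm}

A \emph{leaf part} is a part $W=V_t$ such that $t$ has at most one neighbour in $T$. Its \emph{interior} $I$ is the set of its vertices that lie in no other part. By (L1), a leaf part of a $k$-lean tree-decomposition satisfies
\begin{equation}\label{eq:leaf}
I\ne\es,\qquad |W\sm I|\le k,\qquad N[v]\sub W\ \text{ for all }v\in I.
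\end{equation}

It will be convenient to look at separations from one side. A \emph{pocket} is a pair $(Y,S)$ of disjoint vertex sets such that $|S|\le k$ and $N[y]\sub Y\cup S$ for all $y\in Y$. The vertices of $Y$ are said to \emph{lie in} this pocket. Given $W\sub V$, we call the pocket \emph{$W$-light} if
\[
|Y\cap W|\le|S\sm W|,
\]
or equivalently if $|(Y\cup S)\cap W|\le|S|$.

\begin{lem}\label{lem:light}
Let $W$ be a part of a $k$-lean tree-decomposition of $G$.
\begin{enumerate}[\rm(i)]
\item Every separation $(A,B)$ of order at most $k$ satisfies $|A\cap W|\le|A\cap B|$ or $|B\cap W|\le|A\cap B|$.
\item If two vertices of $W$ are separated by at most $k$ other vertices, then one of the two lies in a $W$-light pocket.
\item If $\delta(G)\ge k$ and $W$ is a leaf part with interior $I$, then no vertex of $I$ lies in a $W$-light pocket.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, then (L2) with $t_1=t_2$ gives $|A\cap B|+1$ disjoint paths from $A\cap W$ to $B\cap W$. All of them meet $A\cap B$, which is impossible.

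For (ii), take a separation $(A,B)$ of order at most $k$ with one of the two vertices in $A\sm B$ and the other in $B\sm A$. By~(i), one of the pockets $(A\sm B,A\cap B)$ and $(B\sm A,A\cap B)$ is $W$-light.

For (iii), if $v\in I$ lies in a $W$-light pocket $(Y,S)$, then $N[v]\sub(Y\cup S)\cap W$ by~\eqref{eq:leaf}. So $|N[v]|\le k$, contrary to $\delta(G)\ge k$.
\end{proof}

\section{Examples of graphs without large blocks}\label{sec:examples}

For $n\ge\ell\ge k$ let
\[
f(n,k,\ell):=\binom n2-\frac{(n-k)(n-\ell)}2=\frac{(k+\ell-1)\,n-k\ell}2 .
\]
This will be our upper bound for the number of edges in an $n$-vertex graph whose $(k+1)$-blocks all have size at most~$\ell$. For $\ell=k$, the condition says that there is no $(k+1)$-block at all.

Our first example is a variation on the ladders used in \cite[Example~6]{CDHH}, arranged so that it exists for every~$n$.

\begin{ex}\label{ex:ladder}
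Let $n\ge k\ge2$ and $n':=n-k+2$. Let $L$ be the ladder with $\lfloor n'/2\rfloor$ rungs, that is, the cartesian product of $K^2$ with a path on that many vertices. If $n'$ is odd, add to $L$ one vertex of degree~1. Then $L$ has $n'$ vertices, $\lfloor3n'/2\rfloor-2$ edges and no triangle. Any two non-adjacent vertices of $L$ are separated by at most two others: by a rung, by two opposite corners of a square, or by the neighbour of the added vertex.

Obtain $G$ by joining $L$ completely to a $K^{k-2}$. Among any $k+1$ vertices of $G$, at least three lie in $L$. Two of these are non-adjacent, and hence are separated in $G$ by at most $k$ vertices. So $G$ has no $(k+1)$-block. Its number of non-edges is
\[
\binom{n'}2-\Big\lfloor\frac{3n'}2\Big\rfloor+2=\Big\lceil\frac{(n-k)^2}2\Big\rceil,
\]
so it has exactly $\lfloor f(n,k,k)\rfloor$ edges.
\end{ex}

For $\ell>k$ there is a simpler, standard construction.

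\begin{ex}\label{ex:cliques}
Let $n\ge\ell>k$ be such that $\ell-k$ divides $n-k$. Join a $K^k$ completely to $(n-k)/(\ell-k)$ disjoint copies of $K^{\ell-k}$. The $K^k$ separates different copies, so every $(k+1)$-block has size~$\ell$. Each of the $n-k$ vertices outside the $K^k$ has $n-\ell$ non-neighbours, so the graph has exactly $f(n,k,\ell)$ edges.
\end{ex}

\section{\boldmath A minimum degree condition forcing a $(k+1)$-block}\label{sec:min}

Consider a leaf part $W$, with interior $I$, of a $k$-lean tree-decomposition. By Lemma~\ref{lem:light}, the vertices of $W$ that lie in no $W$-light pocket cannot be separated from each other, and if $\delta(G)\ge k$ they include all of~$I$. The bound $2k$ in~\cite{CDHH} makes $I$ itself large enough. To do better we have to find further such vertices in $W\sm I$.

Define the \emph{cost} of a $W$-light pocket $(Y,S)$ as $|Y\cap W|+|S\sm I|$. Our first lemma chooses the leaf so that few vertices of $W$ lie in cheap pockets.

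\begin{lem}\label{lem:choice}
Let $1\le h\le k$ and $\delta(G)\ge k+h-1$. Every $k$-lean tree-decomposition of $G$ has a leaf part $W$ such that, for every integer $j$ with $0\le j<h$, at most $j$ vertices of $W$ lie in $W$-light pockets of cost at most~$j$.
\end{lem}

\begin{proof}
Let $(T,(V_t)_{t\in T})$ be the decomposition, and pick a root $t_{-1}$ of~$T$. For a node $t$, let $T_t$ be the subtree formed by $t$ and its descendants. Let $R(t)$ be the adhesion set of the edge from $t$ to its parent, with $R(t_{-1}):=\es$. For $v\in V$, let $\tp(v)$ be the node closest to the root whose part contains~$v$.

For $j=0,\dots,k$ in turn, choose a node $t_j\in T_{t_{j-1}}$ with $|R(t_j)|\le j$ as far from the root as possible. (The node $t_{j-1}$ is always a candidate.) Then every edge of $T_{t_j}$ has an adhesion set of size greater than~$j$. In particular $t_k$ has no children, so $W:=V_{t_k}$ is a leaf part. Let $I$ be its interior. By~\eqref{eq:leaf} we have $|W|\ge k+h$ and $|I|\ge h$.

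Let $(Y,S)$ be a $W$-light pocket of cost at most $j$, where $j<h$. It suffices to show that $Y\cap W\sub R(t_j)$. Suppose that some $x\in Y\cap W$ is not in $R(t_j)$. As $t_k\in T_{t_j}$, we then have $\tp(x)\in T_{t_j}$. Among the vertices $v\in Y$ with $\tp(v)\in T_{t_j}$, choose one for which $t:=\tp(v)$ is farthest from the root.

Every neighbour $w\in Y$ of $v$ lies in $V_t$. Indeed, $v$ and $w$ lie in a common part $V_{t'}$, and $t'\in T_t$. Both $t$ and $\tp(w)$ are on the path from the root to~$t'$, and $\tp(w)$ is not a proper descendant of $t$, by the choice of~$v$. So $t$ is on the path from $\tp(w)$ to $t'$, which gives $w\in V_t$. It follows that
\[
|Y\cap V_t|\ge|N[v]\sm S|\ge h>j .
\]
Since also $|I|>j$, and the $t$--$t_k$ path lies in $T_{t_j}$, condition (L2) gives $j+1$ disjoint paths from $Y\cap V_t$ to~$I$.

Each of these paths leaves $Y$, by Lemma~\ref{lem:light}\,(iii), and its first vertex outside $Y$ lies in~$S$. If this vertex is in $I$, then its predecessor is in $Y\cap W$, by~\eqref{eq:leaf}. So all $j+1$ paths meet $(Y\cap W)\cup(S\sm I)$. This set has at most $j$ elements, a contradiction.
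\end{proof}

A vertex with many neighbours in $I$ can only lie in cheap pockets. The lemma therefore lets us count non-edges between $I$ and $W\sm I$.

\begin{thm}\label{thm:min}
If $\delta(G)\ge\sqrt3\,k-1$, then $G$ has a $(k+1)$-block.
\end{thm}

\begin{proof}
Let $u:=\lfloor(2-\sqrt3)k\rfloor$ and $h:=k-u$. Then $\delta(G)+1\ge\lceil\sqrt3\,k\rceil=k+h$. From $k\ge(2+\sqrt3)u$ and $k\ge1$ we get
\begin{equation}\label{eq:hu}
h>2u\qquad\text{and}\qquad(h-u)^2\ge3u^2 .
\end{equation}
Take a $k$-lean tree-decomposition of $G$, and let $W$ be the leaf part provided by Lemma~\ref{lem:choice}, with interior~$I$. Let $Q$ be the set of vertices of $W$ that lie in no $W$-light pocket. By Lemma~\ref{lem:light} we have $I\sub Q$, and $Q$ is inseparable if $|Q|>k$. So let us suppose that $|Q|\le k$.

Write $|I|=k-b$ and $|W|=k+h+r$, where $b,r\ge0$. Since $|W\sm I|\le k$, we have $b+r\le u$. By~\eqref{eq:leaf}, every $v\in I$ is adjacent to all but at most $r$ of the other vertices of~$W$. For $x\in W\sm Q$ let $g(x)$ be the number of vertices of $I$ not adjacent to~$x$. Then
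\begin{equation}\label{eq:upper}
\sum_{x\in W\sm Q}g(x)\le r\,|I|\le rk .
\end{equation}

For each $x\in W\sm Q$ choose a $W$-light pocket $(Y,S)$ with $x\in Y$, and let $c(x)$ be its cost. As $Y\cap I=\es$, all the neighbours of $x$ in $I$ lie in~$S$. Hence
\[
|Y\cap W|\le|S\sm I|\le k-\big(|I|-g(x)\big)=b+g(x),
\]
and therefore
\begin{equation}\label{eq:g1}
g(x)\ge c(x)/2-b .
\end{equation}
If $I\sub S$, then $|S\sm I|\le b$ and so $c(x)\le2b\le2u$. Otherwise there is a vertex in $I\sm S$. It has no neighbour in $Y$, so $|Y\cap W|\le r$ and $c(x)\le r+b+g(x)\le u+g(x)$. Thus
\begin{equation}\label{eq:g2}
g(x)\ge c(x)-u\qquad\text{whenever }c(x)>2u .
\end{equation}

Choose distinct vertices $x_1,\dots,x_{h+r}\in W\sm Q$, numbered so that $c(x_1)\le\dots\le c(x_{h+r})$. By Lemma~\ref{lem:choice}, $c(x_i)\ge\min\{i,h\}$ for all~$i$. Using \eqref{eq:g1} in the first of the following three ranges, and \eqref{eq:g2} and \eqref{eq:hu} in the other two, we obtain
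\begin{align*}
\sum_{2b<i\le2u}g(x_i)&\ge\sum_{j=1}^{2(u-b)}\frac j2\ge(u-b)^2\ge r^2,\\
\sum_{2u<i\le h}g(x_i)&\ge\sum_{j=u+1}^{h-u}j>\frac{(h-u)^2-u^2}2\ge u^2,\\
\sum_{h<i\le h+r}g(x_i)&\ge r(h-u).
\end{align*}
The total exceeds $r^2+u^2+r(h-u)\ge r(h+u)=rk$, which contradicts~\eqref{eq:upper}.
\end{proof}

The graphs of \cite[Example~6]{CDHH} have minimum degree $\lfloor\frac32k\rfloor-1$ and no $(k+1)$-block. So the least minimum degree that forces a $(k+1)$-block lies between $\lfloor\frac32k\rfloor$ and $\lceil\sqrt3\,k\rceil-1$. These numbers agree for $k=2$ and $k=4$. In general we cannot decide whether the lower one is correct, as it is for $k$-connected graphs \cite[Theorem~4.6]{CDHH}.

\begin{prob}
Does $\delta(G)\ge\lfloor\frac32k\rfloor$ always force a $(k+1)$-block?
\end{prob}

\section{\boldmath The average degree forcing a $(k+1)$-block}\label{sec:av}

Assign to every vertex $v$ of $G$ two vectors $p_v,q_v\in\R^k$, so that all their coordinates together are algebraically independent over~$\Q$. In particular, any $k$ of the $p_v$ form a basis of $\R^k$, and so do any $k$ of the~$q_v$. A \emph{stress} of $G$ is a real $V\times V$ matrix $\Omega$, not necessarily symmetric, such that
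\begin{enumerate}[(S1)]
\item $\Omega_{xy}=0$ unless $x=y$ or $xy\in E$;
\item $\sum_x\Omega_{xy}\,p_x=0$ for every $y\in V$;
\item $\sum_y\Omega_{xy}\,q_y=0$ for every $x\in V$.
\end{enumerate}
We write $\Omega[X,Y]$ for the submatrix with rows in $X$ and columns in~$Y$.

This notion is not new. Take two copies of $V$, and join $x$ in the first to $y$ in the second whenever $x=y$ or $xy\in E$. Our stresses are those of this bipartite graph in the rigidity theory of Kalai, Nevo and Novik~\cite{KNN}, which is closely related to Kalai's hyperconnectivity~\cite{kalai} and to low-rank matrix completion~\cite{SC}. The dimension count at the start of the proof of Theorem~\ref{thm:main} is standard in that theory. Kalai~\cite{kalai} already used linear algebra of this kind to find highly connected subgraphs in dense graphs, and stresses are used to bound edge numbers in~\cite{GJJ}. Counting each edge twice and each vertex once is also the convention of~\cite{krone}.

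What we add is the following lemma. It says that two crossing separations can force a stress to vanish on edges of~$G$. The reason is that they give a matrix equation in which the coefficients on one side depend only on the $p_v$, and those on the other side only on the~$q_v$.

\begin{lem}\label{lem:vanish}
Let $(J,N)$ and $(Y,S)$ be pockets with $|N|=|S|=k$ and $J\cap Y=\es$, and let $X:=Y\cap N$. Assume that
\begin{enumerate}[\rm(a)]
\item $|X|\le|S\sm(J\cup N)|$, and
\item $|X|\le|S\cap J|$ or $J\sub S$.
\end{enumerate}
Then $\Omega[X,J]=0$ for every stress $\Omega$ of~$G$.
\end{lem}

\begin{proof}
We may assume that $X$ and $J$ are non-empty. Define an $X\times J$ matrix $R$ and a $J\times X$ matrix $F$ as follows. Let $R_{xv}$ be the coefficient of $p_x$ when $p_v$ is written in the basis $(p_z)_{z\in N}$. For $v\in J$, let $\alpha_v$ be the linear functional on $\R^k$ that takes the value 1 on $p_v$ if $v\in S$, and the value 0 on $p_z$ for all $z\in S\sm\{v\}$. (So $\alpha_v=0$ if $v\notin S$.) Put $F_{vx}:=\alpha_v(p_x)$. Define $R'$, $\alpha'_v$ and $F'$ in the same way with $q$ in place of~$p$.

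Let $B:=\Omega[J,J]$. The columns and rows of $\Omega$ indexed by $J$ are supported in $J\cup N$. Writing (S2) and (S3) for them in the bases indexed by $N$, and reading off the coefficients indexed by $X$, we get
\begin{equation}\label{eq:first}
\Omega[X,J]=-RB\qquad\text{and}\qquad\Omega[J,X]=-B\,{R'}\tr .
\end{equation}

Next, fix $v,w\in J$ and consider
\[
\sigma:=\sum_{x,y\in Y}\alpha_v(p_x)\,\Omega_{xy}\,\alpha'_w(q_y).
\]
For $x\in Y$, row $x$ of $\Omega$ is supported in $Y\cup S$. Applying $\alpha'_w$ to (S3) therefore gives
\[
\sum_{y\in Y}\Omega_{xy}\,\alpha'_w(q_y)=-\Omega_{xw}.
\]
(If $w\notin S$, both sides are zero, since $w\notin Y$.) As $\Omega_{xw}=0$ for $x\in Y\sm X$, we obtain $\sigma=-\sum_{x\in X}F_{vx}\Omega_{xw}$. Summing over $x$ first and using (S2), we find in the same way that $\sigma=-\sum_{y\in X}\Omega_{vy}F'_{wy}$. Hence
\[
F\,\Omega[X,J]=\Omega[J,X]\,{F'}\tr .
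\]
Put $M:={R'}\tr{F'}\tr$. With \eqref{eq:first}, the last equation becomes the first of the following two, and the second is obtained by multiplying on the left by~$R$:
\begin{equation}\label{eq:sylvester}
(FR)B=BM,\qquad\quad(RF)(RB)=(RB)M .
\end{equation}

We distinguish two cases. If $|X|\le|S\cap J|$, let $\Phi$ be the linear map $Z\mapsto(RF)Z-ZM$ on the space of $X\times J$ matrices. Otherwise $J\sub S$ by~(b), and we let $\Phi$ be the map $Z\mapsto(FR)Z-ZM$ on the space of $J\times J$ matrices. It suffices to show that $\Phi$ is injective: then \eqref{eq:sylvester} yields $RB=0$ in the first case and $B=0$ in the second, and the lemma follows from~\eqref{eq:first}.

The matrix $M$ depends only on the vectors $q_z$, which we keep fixed. Thus $\det\Phi$ is a rational function of the coordinates of the $p_z$, with coefficients in the field generated over $\Q$ by the coordinates of the~$q_z$. Its denominator is a product of powers of $\det(p_z)_{z\in N}$ and $\det(p_z)_{z\in S}$. By algebraic independence it is enough to find one special choice of the $p_z$ for which these two families are bases and $\det\Phi\ne0$.

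Let $c:=\min\{|X|,|S\cap J|\}$. Using (a), choose distinct vertices
\[
x_1,\dots,x_c\in X,\qquad v_1,\dots,v_c\in S\cap J,\qquad s_1,\dots,s_c\in S\sm(J\cup N).
\]
Since
\[
|N\sm S|=|S\sm N|=|S\cap J|+|S\sm(J\cup N)|\ge c+|X|,
\]
we can also choose distinct $z_1,\dots,z_c\in N\sm(S\cup X)$. Let $\lambda\in\Q$ be a number that is not an eigenvalue of~$M$. Take $(p_z)_{z\in N}$ to be the standard basis, and put
\[
p_{v_i}:=\lambda p_{x_i}+p_{z_i},\qquad p_{s_i}:=(\lambda-1)p_{x_i}+p_{z_i}\qquad(i=1,\dots,c).
\]
Assign to the other $|S\sm N|-2c$ vertices of $S\sm N$, bijectively, the vectors of the vertices of $N\sm S$ other than the $x_i$ and $z_i$. All remaining vectors are arbitrary.

As $p_{x_i}=p_{v_i}-p_{s_i}$, the family $(p_z)_{z\in S}$ spans $\R^k$ and so is a basis. Column $x_i$ of $F$ is the unit vector at $v_i$, and column $v_i$ of $R$ is $\lambda$ times the unit vector at~$x_i$. In the first case the $x_i$ exhaust $X$, so $RF=\lambda\,\mathrm{Id}$. In the second case the $v_i$ exhaust $J$, so $FR=\lambda\,\mathrm{Id}$. In both cases $\Phi(Z)=Z(\lambda\,\mathrm{Id}-M)$, and this map is injective by the choice of~$\lambda$.
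\end{proof}

At a leaf of a lean tree-decomposition, the hypotheses of Lemma~\ref{lem:vanish} can be arranged for every light pocket. This lets us read off an inseparable set from any non-zero stress.

\begin{prop}\label{prop:column}
Let $\Omega$ be a non-zero stress of $G$. Then there is a vertex $v$ such that column $v$ of $\Omega$ is non-zero and the set
\[
K:=\{v\}\cup\{x\in V:\Omega_{xv}\ne0\}
\]
is inseparable.
\end{prop}

\begin{proof}
Delete every vertex whose row and column are both zero. What remains of $\Omega$ is a stress of the remaining subgraph, so we may assume that there are no such vertices. By (S2) and (S3), every non-zero column or row has more than $k$ non-zero entries. Hence $\delta(G)\ge k$.

Let $W$ be a leaf part of a $k$-lean tree-decomposition of $G$, and $I$ its interior. If all the columns indexed by $I$ were zero, then by~\eqref{eq:leaf} every row indexed by $I$ would be supported in $W\sm I$. Having at most $k$ non-zero entries, these rows would be zero too, contrary to our assumption and $I\ne\es$. So there is a vertex $v\in I$ whose column is non-zero. The corresponding set $K$ lies in $W$ and has more than $k$ elements.

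Suppose that $K$ is not inseparable. By Lemma~\ref{lem:light}\,(ii), some $x\in K$ lies in a $W$-light pocket $(Y,S)$. By Lemma~\ref{lem:light}\,(iii) we have $Y\cap I=\es$. In particular $x\ne v$, so $\Omega_{xv}\ne0$.

Adding a vertex other than $x$ to $S$, and removing it from $Y$ if it lies there, neither increases $|Y\cap W|$ nor decreases $|S\sm W|$. We may therefore assume that $|S|=k$. Since $|W\sm I|\le k<|W|$, we can choose $J\sub I$ with $v\in J$ so that $N:=W\sm J$ has exactly $k$ elements. Then $(J,N)$ is a pocket with $J\cap Y=\es$, and $X:=Y\cap N$ equals $Y\cap W$ and contains~$x$. Condition (a) of Lemma~\ref{lem:vanish} holds because $(Y,S)$ is $W$-light.

Suppose that (b) fails. Then $J':=J\sm S$ is non-empty, and the set
\[
S':=(N\sm X)\cup(S\cap J)
\]
has $k-|X|+|S\cap J|<k$ elements. No vertex of $J'$ has a neighbour in $Y$, so all their neighbours lie in $W\sm Y=J'\cup S'$. Hence $(J'\cup S',V\sm J')$ is a separation of order $|S'|$. Its first side contains $S'\cup J'$ and its second contains $S'\cup X$. Both are subsets of $W$ larger than $S'$, which contradicts Lemma~\ref{lem:light}\,(i).

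So Lemma~\ref{lem:vanish} applies and gives $\Omega_{xv}=0$, a contradiction.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $n\ge\ell\ge k\ge1$, and let $G$ be a graph with $n$ vertices and more than
\[
f(n,k,\ell)=\frac{(k+\ell-1)\,n-k\ell}2
\]
edges. Then some vertex of $G$ together with $\ell$ of its neighbours forms an inseparable set. In particular, $G$ has a $(k+1)$-block with more than $\ell$ vertices.
\end{thm}

\begin{proof}
Extend each $p_x$ by $\ell-k$ further generic coordinates to a vector $\hat p_x\in\R^\ell$, so that any $\ell$ of the $\hat p_x$ are linearly independent. The linear dependencies among the $\hat p_x$ form a subspace $D$ of $\R^V$ of dimension $n-\ell$. Those among the $q_y$ form a subspace $D'$ of dimension $n-k$. The $V\times V$ matrices with all columns in $D$ and all rows in $D'$ form the space $D\otimes D'$, of dimension $(n-\ell)(n-k)$, and all of them satisfy (S2) and~(S3).

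Condition (S1) imposes two linear equations for every non-edge of~$G$. By the definition of $f$, these are fewer than $(n-\ell)(n-k)$ equations in all. So $D\otimes D'$ contains a non-zero stress~$\Omega$.

Let $v$ and $K$ be as in Proposition~\ref{prop:column}. Column $v$ of $\Omega$ is a non-zero element of $D$, so it has more than $\ell$ non-zero entries. Thus $|K|>\ell$, and $v\in K\sub N[v]$ by~(S1). The vertex $v$ and any $\ell$ other vertices of $K$ form the desired set.
\end{proof}

By Example~\ref{ex:cliques}, the bound in Theorem~\ref{thm:main} is attained for $\ell>k$ whenever $\ell-k$ divides $n-k$. For $\ell=k$, Example~\ref{ex:ladder} shows that we have found the extremal function for every~$n$:

\begin{cor}\label{cor:exact}
For all $n\ge k\ge2$, the largest number of edges in a graph with $n$ vertices and no $(k+1)$-block is $\lfloor(k-\frac12)n-\frac12k^2\rfloor$.\qed
\end{cor}

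In terms of the average degree, Theorem~\ref{thm:main} reads as follows.

\begin{cor}\label{cor:av}
If $d(G)\ge2k-1$, then $G$ has a $(k+1)$-block. Moreover, $G$ has an inseparable set of size $\lfloor d(G)\rfloor+2-k$ that induces a connected subgraph.
\end{cor}

\begin{proof}
Let $n:=|V|$ and $\ell:=\lfloor d(G)\rfloor+1-k$. Then $n\ge\ell\ge k$, and
\[
2|E|=d(G)\,n\ge(k+\ell-1)\,n>2f(n,k,\ell).
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

Both parts of Corollary~\ref{cor:av} are sharp. As $n$ grows, the average degree of the graphs in Example~\ref{ex:ladder} tends to $2k-1$. So for every $k\ge2$ the least average degree that forces a $(k+1)$-block is exactly $2k-1$, which solves \cite[Problem~3]{CDHH}. The graphs in Example~\ref{ex:cliques} satisfy $\lfloor d(G)\rfloor=k+\ell-2$ for large $n$, so all their $(k+1)$-blocks have size exactly $\lfloor d(G)\rfloor+2-k$.

Since the optimal bound $2k-1$ already yields a connected inseparable set, so does every average degree bound that forces a $(k+1)$-block. This is the answer to \cite[Problem~1]{CDHH} for the average degree.

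\end{document}
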